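\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\prot}{\mathcal{P}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\qerr}{q_{\mathrm{err}}}
\newcommand{\Hor}{\mathit{Hor}}
\newcommand{\Ver}{\mathit{Ver}}
\newcommand{\Tbot}{T_{\mathrm{bot}}}
\newcommand{\Ttop}{T_{\mathrm{top}}}
\newcommand{\problem}[3]{\par\smallskip\noindent
  \fbox{\begin{minipage}{.97\linewidth}\textsc{#1}\\
  \textbf{Input}: #2\\ \textbf{Question}: #3\end{minipage}}\par\smallskip}

\title{Parameterized verification of round-based\\ shared-memory systems: leaders and liveness}
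\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study distributed algorithms in which arbitrarily many identical processes go through asynchronous rounds, each round having its own shared registers. Bertrand, Markey, Sankur and Waldburger proved that safety is \PSPACE-complete in this model, and asked about leaders and about liveness. We show that safety remains \PSPACE-complete with any number of leaders. Liveness, in contrast, is undecidable. This holds already for termination, with or without fairness, of leaderless protocols that have one register per round and look back one round. Liveness is \PSPACE-complete, with leaders, fairness and LTL specifications of individual processes, in two cases: when only leaders may go through infinitely many rounds, and when each register read from an earlier round can receive only one value, as in Aspnes' consensus algorithm. These results settle the decidability of liveness for every choice of visibility range, number of registers and alphabet size, except for a single triple.
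\end{abstract}

\section{Introduction}

A distributed algorithm is usually meant to work however many processes run it, and parameterized verification aims at checking all these instances at once. For anonymous finite-state processes that read and write a shared register, this can be done at a moderate cost, even when one process is a distinguished \emph{leader} and the others are identical \emph{contributors}. Finding a violation of a safety property is \textsf{NP}-complete~\cite{EGM16}, and so is finding a violation of a B\"uchi property~\cite{DEGM17}.

Many algorithms, however, allocate new registers as they proceed. Aspnes' consensus algorithm~\cite{Asp02} is an example. Each of its rounds has two registers, one for each possible decision. A process marks the register of its preferred value in the current round, and decides if the opposite register of the previous round is still unmarked. Otherwise it moves on to the next round. Nothing bounds the number of rounds or the distance between two processes.

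Bertrand, Markey, Sankur and Waldburger~\cite{BMSW22} introduced \emph{round-based register protocols} to model such algorithms. Their main theorem states that safety is \PSPACE-complete when there is no leader. They close with two directions: adding a leader, and handling liveness, possibly under fairness, in order to verify termination. Waldburger~\cite{Wal23} extended the \PSPACE{} bound, still without a leader, to reachability objectives that require some locations to be occupied and others to be empty. His thesis~\cite{Wal24} also studies stochastic schedulers and a probabilistic form of obstruction-freedom. To our knowledge, leaders and liveness under non-probabilistic schedulers have remained open. Undecidability is known for round-based message-passing algorithms with threshold guards~\cite{BGR26}, but processes can count messages there, whereas they cannot count each other through registers.

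\paragraph*{Contributions}
Write $v$ for the number of rounds that a process can look back, $d$ for the number of registers per round, and $D$ for the data alphabet, including the initial value.

We first extend the theorem of~\cite{BMSW22} to any number of leaders, given as part of the input. Safety remains \PSPACE-complete, as does reachability of any regular condition on the registers and the occupied locations (Theorem~\ref{thm:safety}). Exponentially many contributors and rounds still suffice to exhibit an error.

We then show that the theorem does not extend to liveness. Termination of leaderless protocols is undecidable as soon as $(v,d,|D|)$ is one of $(1,2,3)$, $(2,1,3)$ and $(1,1,4)$, whether or not fairness is assumed (Theorem~\ref{thm:undec}). The reason is that a short pattern of reads and writes forces any finite set of anonymous processes to settle eventually into a sequence of groups that never overtake each other. These groups then act as the rows of a tiling.

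Finally, the construction needs unboundedly many processes that go through all rounds, and it needs them to look back at registers that change repeatedly. If either feature is removed, liveness with leaders is \PSPACE-complete (Theorems~\ref{thm:bounded} and~\ref{thm:flags}). The first case covers $j$-obstruction-freedom of arbitrary protocols. The second covers all protocols with $v=0$ or $|D|\le 2$, and in particular Aspnes' algorithm. The only parameters for which we do not settle decidability are $(v,d,|D|)=(1,1,3)$.

Several of our tools come from earlier work. We use the copycat property and the first-write orders of~\cite{BMSW22}, the set abstraction with emptied locations of~\cite{Wal23} (see also~\cite{FMW16}), crossing sequences~\cite{Hen65}, and the detection of cycles by saving a state~\cite{BAS02}. The principle that an unreliable simulation becomes exact once a finite resource is exhausted is familiar from broadcast protocols~\cite{EFM99} and lossy counter machines~\cite{May03}. Periodic tilings were used for livelocks on rings in~\cite{KE19}, where the order of the processes is given by the topology.

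\medskip
Section~\ref{sec:model} presents the model and two general lemmas. Section~\ref{sec:safety} treats safety. Section~\ref{sec:liveness} proves that liveness is undecidable and then treats the two decidable cases. Proofs not given in the text are in the appendix.

\section{Round-based shared-memory systems with leaders}\label{sec:model}

\subsection{Register protocols and networks}

Fix a visibility range $v\ge0$ and a number $d\ge1$ of registers per round, both in unary, and a finite alphabet $D$ containing the initial value $\bot$.

\begin{definition}
A \emph{protocol} is a tuple $\prot=(Q,\qin,\Delta,A)$, with a finite set $Q$ of states, an initial state $\qin$, a set $\Delta$ of transitions, and a set $A\subseteq\Delta$ of accepting transitions. Each transition is labelled by one of the actions
\[
\op{inc},\qquad \op{skip},\qquad \op{read}^{-i}_\alpha(x)\ \ (x\in D),\qquad
\op{write}_\alpha(x)\ \ (x\in D\setminus\{\bot\}),
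\]
where $0\le i\le v$ and $1\le\alpha\le d$. A \emph{network} is a tuple $(\prot_0,\prot_1,\dots,\prot_m)$ of protocols, with $m\ge0$. We write $Q_0$ for the states of $\prot_0$.
\end{definition}

A network is run by one \emph{leader} for each of $\prot_1,\dots,\prot_m$ and by a finite number $n$ of \emph{contributors} that follow $\prot_0$, with $m+n\ge1$. A \emph{configuration} gives each process a \emph{location} $(q,k)$, made of a state and a round, and gives a value to each register of each round. Initially, all processes are in their initial states in round $0$, and all registers hold $\bot$.

In a \emph{step made in round $k$}, a process in round $k$ takes a transition. The action $\op{inc}$ moves it to round $k+1$. The action $\op{read}^{-i}_\alpha(x)$ is enabled if register $\alpha$ of round $k-i$ holds $x$; registers of negative rounds always hold $\bot$. The action $\op{write}_\alpha(x)$ stores $x$ in register $\alpha$ of round $k$, and $\op{skip}$ only changes the state. For $m=0$ this is the model of~\cite{BMSW22}, since a $\op{skip}$ amounts to reading an arbitrary value.

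An \emph{execution} is a finite or infinite sequence of steps from an initial configuration, for any~$n$. It is \emph{accepting} if every process takes infinitely many accepting transitions. A process \emph{diverges} if it increments infinitely often. As usual, accepting executions describe the violations of a property.

\problem{Safety problem}{A network and a state $\qerr$ of one of its protocols}{Do all executions avoid $\qerr$?}
\problem{Liveness problem}{A network}{Is it true that no execution is accepting?}
\problem{Termination problem}{A protocol, run without leaders}{Are all executions finite?}

We call an automaton \emph{succinct} if its states are words of polynomial length, and its initial states, transitions and acceptance condition can be recognised in polynomial space. All our upper bounds allow succinct leaders. The protocol $\prot_0$ is always given explicitly.

\begin{example}\label{ex:spec}
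To \emph{allow stopping} in a state $q$, add a $\op{skip}$ from $q$ to an idle state that has an accepting $\op{skip}$ loop. An execution is \emph{fair} if every process takes infinitely many steps or reaches a state without outgoing transitions. Fair executions are captured by making all transitions accepting and allowing stopping in those states. Arbitrary executions are captured by allowing stopping everywhere.

Suppose that every process should satisfy an LTL formula $\varphi$ over its own transitions. We single out a violating process as a leader, and take its product with the succinct B\"uchi automaton for $\neg\varphi$~\cite{VW86}. This gives an instance of the liveness problem. Termination, fair or not, is a special case.

A protocol is \emph{$j$-obstruction-free} if it has no infinite execution in which at most $j$ processes take infinitely many steps. For $j$ in unary, take $j$ leaders with all transitions accepting, and allow stopping everywhere for all processes except one leader. For the contributors, only the idle loop is accepting. No contributor diverges in an accepting execution of this network.
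\end{example}

\subsection{Copycats and abstract semantics}

A contributor can always be imitated at once by another one at the same location. We need this observation for several systems, so we state it in general terms. A \emph{clonable system} has a control state and finitely many contributors, which start at a common location $\ell_0$. It has three types of steps:
\begin{itemize}
\item[(a)] a change $c\to c'$ of the control state alone;
\item[(b)] a move $(c,\ell)\to(c',\ell')$ of the control state and one contributor, where we require that $(c',\ell)\to(c',\ell')$ is then also a move;
\item[(c)] a change $c\to c'$ together with a partial map $f$ that is applied to the location of every contributor; it is enabled if all these locations are in the domain of $f$.
\end{itemize}
A network is a clonable system whose control state consists of the registers and the locations of the leaders.

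An \emph{abstract configuration} is a pair $(c,S)$, where $S$ is a set of locations. Initially $S$ is $\{\ell_0\}$, or $\emptyset$ if there are no contributors. An abstract step of type~(b) requires $\ell\in S$, and replaces $S$ by either $S\cup\{\ell'\}$ or $(S\setminus\{\ell\})\cup\{\ell'\}$. One of type~(c) requires $f$ to be defined on $S$, and replaces $S$ by $f(S)$. The following lemma adapts the abstraction of~\cite{Wal23}.

\begin{lemma}\label{lem:abs}
An abstract configuration $(c,S)$ is reachable if and only if some execution reaches control state $c$ with $S$ as its set of occupied locations. If $(c,S)$ is reached in $L$ abstract steps, then at most $2L+1$ contributors are needed.
\end{lemma}

\subsection{Gluing local orders}

Our algorithms guess the order of events separately around each round. The next lemma assembles these guesses. A sequence of \emph{local orders} is a sequence of linearly ordered sets $(E_k,<_k)_{k\ge k_0}$, each finite or of type $\omega$, such that:
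\begin{itemize}
\item for each $e$ in $E=\bigcup_kE_k$, the set $\{k\mid e\in E_k\}$ is a finite interval;
\item the orders $<_k$ and $<_{k+1}$ agree on $E_k\cap E_{k+1}$.
\end{itemize}

\begin{lemma}\label{lem:glue}
The transitive closure $\prec$ of the union of local orders is a strict partial order. If $E$ is covered by finitely many $\prec$-increasing sequences, in particular if $E$ is finite, then $E$ can be listed as one finite or infinite sequence that respects every $<_k$.
\end{lemma}

\section{Complexity of the safety problem with leaders}\label{sec:safety}

The algorithm of~\cite{BMSW22} treats a value that has been written once as available forever. This is unsound with a leader: if the leader writes $x$ and then $y$, once each, nobody can read $y$ and then $x$. Moreover, a leader may need exponentially many steps within a single round, for instance to count in binary on the $d$ registers. So we cannot store the steps around a round, and we will summarise them instead.

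We view an abstract configuration of a network as a sequence of \emph{cells}, indexed by $k\ge-v$. Cell $k$ contains the registers of round $k$, the leaders in round $k$ with their states, and the set of states occupied by contributors in round $k$. It is \emph{blank} if it has no process and its registers hold $\bot$.

A \emph{regular target} is a set of abstract configurations recognised by a succinct finite automaton. The automaton reads the cells $-v,\dots,K$, for any $K\ge0$ beyond which all cells are blank, and its answer must not depend on $K$. Examples are ``some process is in $\qerr$'' and ``all processes are in $q$''. So are presence conditions in the style of~\cite{Wal23}, such as ``if $q$ is occupied in a round, then the first register of the previous round holds $x$''.

\begin{theorem}\label{thm:safety}
For networks with any number of leaders, reachability of a regular target and the safety problem are \PSPACE-complete.
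\end{theorem}

\subsection{Blocks}

The \emph{span} of an abstract step made in round $k$ is $[k-v,k]$ for a read, $[k,k+1]$ for an increment, and $\{k\}$ otherwise. Only the cells in the span determine whether the step is enabled, and only they are modified. Hence steps with disjoint spans commute. Let
\[
w=2mv+v+2\qquad\text{and}\qquad B=m+1+3|Q_0|.
\]

\begin{definition}
A \emph{block} is a triple $(J,u,u')$, where $J$ is an interval of at most $w$ cells, and $u,u'$ are contents of these cells such that some sequence of abstract steps with spans in $J$ leads from $u$ to $u'$.
\end{definition}

A block has a description of polynomial size. Whether a triple is a block does not depend on the position of $J$, and it can be checked in polynomial space by guessing the steps one at a time.

\begin{lemma}\label{lem:blocks}
Every reachable abstract configuration is reached by a finite sequence of blocks in which each cell belongs to at most $Bw+1$ blocks.
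\end{lemma}

The idea is that at most $B$ steps per round need to move a leader to the next round or to change the set of occupied locations. All other steps are postponed until one of these depends on them. Among the postponed steps, only those of leaders connect different cells, and $m$ leaders connect at most $mv+1$ cells.

\subsection{Polynomial-space algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:safety}]
Safety is \PSPACE-hard already for $m=0$, $v=0$ and $d=1$~\cite{BMSW22}. For the upper bound, a nondeterministic algorithm for reachability suffices, by Savitch's theorem.

For $k=-v,-v+1,\dots$, until it chooses to stop at some $K\ge0$, the algorithm guesses a list $\lambda_k$ of at most $Bw+1$ blocks that contain cell $k$. Their intervals are written relative to $k$. It checks four conditions.
\begin{enumerate}
\item Each block of $\lambda_k$ expects in cell $k$ the content left there by the previous block, and the first block expects the initial content. The \emph{final content} of cell $k$ is the one left by the last block, or the initial one if $\lambda_k$ is empty.
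\item The sublist of $\lambda_k$ formed by the blocks that contain $k+1$ equals, up to the shift of coordinates, the sublist of $\lambda_{k+1}$ formed by the blocks that contain $k$.
\item No block of $\lambda_{-v}$ extends below $-v$, and no block of $\lambda_K$ extends beyond $K$.
\item The target automaton accepts the sequence of final contents.
\end{enumerate}
It only stores two consecutive lists, a state of the automaton, and a counter that locates cell~$0$. This takes polynomial space.

If the target is reachable, Lemma~\ref{lem:blocks} provides suitable lists. Conversely, suppose that the checks succeed, and identify the entries matched by condition~2. By condition~3, an entry with interval $J$ then occurs exactly in the lists $\lambda_k$ with $k\in J$. The lists are thus local orders, and Lemma~\ref{lem:glue} arranges all entries in one sequence. By condition~1, each block of this sequence finds the contents it expects in all its cells. We obtain an abstract execution, which ends in the target by condition~4. Lemma~\ref{lem:abs} turns it into an execution.
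\end{proof}

A shortest accepting computation of this algorithm never repeats its memory, so $K$ is at most exponential. Each block can be realised by exponentially many steps. The bound of Lemma~\ref{lem:abs} therefore gives the following corollary. Exponential lower bounds for both quantities hold even without leaders~\cite{BMSW22}.

\begin{corollary}
If a regular target is reachable, then it is reachable with at most exponentially many contributors and rounds.
\end{corollary}

\section{Decidability and complexity of the liveness problem}\label{sec:liveness}

\subsection{Undecidability of termination}

\begin{theorem}\label{thm:undec}
The termination problem is undecidable when $(v,d,|D|)$ is fixed to any of $(1,2,3)$, $(2,1,3)$ and $(1,1,4)$. The same holds if only fair executions are required to be finite.
\end{theorem}

\paragraph*{Tilings of a strip}
Consider a finite set $T$ of tiles, relations $\Hor,\Ver\subseteq T\times T$, and subsets $\Tbot,\Ttop\subseteq T$. A \emph{strip tiling} of height $h\ge1$ is a map $\tau\colon[1,h]\times\NN\to T$ such that, wherever defined,
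\begin{gather*}
(\tau(i,j),\tau(i,j+1))\in\Hor,\qquad (\tau(i,j),\tau(i+1,j))\in\Ver,\\
\tau(1,j)\in\Tbot,\qquad \tau(h,j)\in\Ttop.
\end{gather*}
It is undecidable whether a strip tiling of some height exists. Indeed, Gurevich and Koryakov~\cite{GK72} proved that it is undecidable whether a finite set of Wang tiles admits a periodic tiling, that is, tiles some torus. Given Wang tiles, let $T$ consist of the pairs of a Wang tile and an edge label $z$. Let $\Hor$ and $\Ver$ require adjacent edges to match, and let $\Ver$ also preserve $z$. Put a pair in $\Tbot$ if its lower edge is $z$, and in $\Ttop$ if its upper edge is $z$. In a strip tiling, each column then has the same label at both ends. Some column occurs twice, which yields a tiled torus. Conversely, a tiled torus unrolls into a strip tiling.

\paragraph*{The protocol}
Each process first picks a \emph{colour} $a\in\{0,1\}$, which it keeps forever. It then runs \emph{stages} $k=0,1,2,\dots$. The stages are grouped into \emph{columns} of $2|T|$ consecutive stages. Within each column they are \emph{labelled} by the pairs $(b,s)\in\{0,1\}\times T$, in a fixed order. At the start of each column the process picks a tile $t$, which must be a $\Hor$-successor of its previous tile if there is one. Its \emph{bit} in a stage is $1$ if the label of the stage is $(a,t)$, and $0$ otherwise.

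Stage $k$ has two shared variables $c_k$ and $x_k$, and consists of the operations in Figure~\ref{fig:stage}. A process whose check fails goes to a sink state without outgoing transitions. A process remembers only its colour, its tile, its previous bit and its position in the column, so it has finitely many states.

\begin{figure}[ht]
\centering
\fbox{\begin{tabular}{ll}
$\op{P}_k$ & read $c_k$; check that it is $1-a$, or that it is $\bot$ and $t\in\Tbot$\\
$\op{W}_k$ & write $a$ to $c_k$\\
$\op{V}_k$ & read $x_{k-1}$; check that it is the process's own bit of stage $k-1$\\
$\op{C}_k$ & read $c_{k-1}$; check that it is $a$\\
$\op{R}_k$ & read $c_k$; check that it is $a$\\
$\op{E}_k$ & if $t\notin\Ttop$: read $c_{k-1}$; check that it is $1-a$\\
$\op{I}_k$ & if $(s,t)\notin\Ver$: read $x_k$; check that it is not $1$\\
$\op{O}_k$ & write the process's bit to $x_k$
\end{tabular}}
\caption{Stage $k$, with label $(b,s)$, for a process with colour $a$ and tile $t$. Stage $0$ omits $\op{V}$, $\op{C}$ and $\op{E}$.}
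\label{fig:stage}
\end{figure}

We implement this program in three ways.
\begin{itemize}
\item For $(1,2,3)$, stage $k$ is round $k$, and $c_k,x_k$ are its two registers.
\item For $(2,1,3)$, $c_k$ is the register of round $2k$ and $x_k$ is that of round $2k+1$. Operations $\op{P}_k$ to $\op{E}_k$ are made in round $2k$, and the last two in round $2k+1$.
\item For $(1,1,4)$, stage $k$ is round $k$, whose register holds the pair $(c_k,x_k)$. We merge $\op{I}_k$ into $\op{P}_k$, $\op{O}_k$ into $\op{W}_k$, and $\op{V}_k$ into $\op{C}_k$. Each merged operation is a single read or a single write. In a stage with label $(b,s)$, only the pairs $(0,0)$, $(1,0)$ and $(b,1)$ can be written, so three symbols besides $\bot$ suffice. We call this the \emph{merged} implementation.
\end{itemize}
In each case, every cycle of the protocol contains an increment, and a process is never blocked on a read.

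\paragraph*{Waves}
The \emph{section} of a process at $k$ is the interval of time from its $\op{W}_k$ to its $\op{C}_{k+1}$, both included. The next lemma shows that the operations $\op{W}$, $\op{C}$ and $\op{R}$ alone make the sections eventually follow a fixed order.

\begin{lemma}\label{lem:waves}
Let $X$ be a finite nonempty set of coloured processes, each of which performs $\dots,\op{W}_k,\op{C}_k,\op{R}_k,\op{W}_{k+1},\dots$ in an infinite interleaving. Suppose that, for all large $k$, the operations $\op{W}_k$ of $X$ are the only writes to $c_k$, and all checks $\op{R}_k$ and $\op{C}_{k+1}$ succeed. Then $X$ has a partition into nonempty sets $X_1,\dots,X_h$, called \emph{waves}, such that:
\begin{itemize}
\item each wave has a single colour, and consecutive waves have different colours;
\item for all large $k$ and all $i<h$, all sections of $X_i$ at $k$ end before any section of $X_{i+1}$ at $k$ begins.
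\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|X|$, and take $k$ large throughout. Let $a_k$ be the last colour written to $c_k$. Let $t_k$ be the time of the earliest write to $c_k$ such that this write and all later ones have colour $a_k$. Let $L_k\neq\emptyset$ be the set of processes that perform $\op{W}_k$ at or after $t_k$.

A process that performs $\op{W}_{k+1}$ after $t_k$ then reads $a_k$ in $\op{C}_{k+1}$, so its colour is $a_k$. The members of $L_k$ are such processes. Hence $a_{k+1}=a_k$, and we call this colour $a$. Since all writes to $c_{k+1}$ after $t_k$ have colour $a$, we also have:
\begin{equation}\label{eq:late}
\text{if $c_{k+1}$ holds $a$ at a time $t>t_k$, then $t\ge t_{k+1}$.}
\end{equation}
In particular:
\begin{equation}\label{eq:absorb}
\text{a process that performs $\op{W}_{k+1}$ after $t_k$ belongs to $L_{k+1}$.}
\end{equation}
Thus $L_k\subseteq L_{k+1}$. As $X$ is finite, $L_k$ is eventually a constant set $L$.

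Let $p\notin L$, and suppose that $p$ performs $\op{C}_{k+1}$ after $t_k$. Then $p$ has colour $a$. Its subsequent $\op{R}_{k+1}$ reads $a$, and so comes after $t_{k+1}$ by~\eqref{eq:late}. Its $\op{W}_{k+2}$ comes later still, so $p\in L_{k+2}=L$ by~\eqref{eq:absorb}. This is a contradiction. Hence the sections of $X\setminus L$ at $k$ end before $t_k$, while those of $L$ begin at or after $t_k$.

If $L=X$ we are done. Otherwise, erase the operations of $L$. For large $k$, the checks $\op{R}_k$ and $\op{C}_{k+1}$ of $X\setminus L$ precede all erased writes to $c_k$, so they still succeed. The induction hypothesis partitions $X\setminus L$, and we append $L$ as the last wave. The last write to $c_k$ before $t_k$ belongs to the preceding wave, and its colour differs from $a$ by the choice of $t_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
We show that a strip tiling of height $h$ gives an infinite fair execution with $h$ processes, and that any infinite execution with $n$ processes gives a strip tiling of height at most $n$.

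\smallskip\noindent\textbf{From a tiling to an execution.}
Process $i\in[1,h]$ takes colour $i\bmod2$ and picks the tiles of row $i$. Time is divided into slots $\sigma=1,2,\dots$. In slot $\sigma$, each process $i\le\sigma$ runs stage $k=\sigma-i$. First these processes perform their operations $\op{P}$ to $\op{R}$, one process after another, in increasing order of $i$. Then they all perform their remaining operations.

Consider process $i$ in this slot. It is the only one to write $c_k$ or $x_k$ during the slot. If $i=1$, it finds $\bot$ in both variables, and its tile is in $\Tbot$. If $i>1$, it finds the colour and the bit that process $i-1$ wrote in the previous slot. This bit is $1$ only if $s$ is the tile of process $i-1$ in the same column, and then $(s,t)\in\Ver$. So $\op{P}_k$, $\op{R}_k$ and $\op{I}_k$ succeed.

For $k\ge1$, the checks $\op{V}_k$ and $\op{C}_k$ find the values that process $i$ itself wrote in the previous slot. If $i<h$, process $i+1$ then overwrites $c_{k-1}$, so $\op{E}_k$ succeeds. If $i=h$, the tile is in $\Ttop$. Thus every process runs forever, in each of the three implementations.

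\smallskip\noindent\textbf{From an execution to a tiling.}
In an infinite execution, let $X\ne\emptyset$ be the set of processes that take infinitely many steps. They run all stages and pass all checks. The other processes access only finitely many registers. Lemma~\ref{lem:waves} therefore yields waves $X_1,\dots,X_h$. We establish four facts for all sufficiently late stages and columns.

\emph{1. Within a wave, every $\op{P}_k$ precedes every $\op{W}_k$.}
Suppose that the $\op{W}_k$ of $p'\in X_i$ precedes the $\op{P}_k$ of $p\in X_i$. Between the $\op{W}_k$ of $p'$ and that of $p$, only members of $X_i$ write to $c_k$. So $p$ reads its own colour in $\op{P}_k$ and fails, which is impossible.

\emph{2. All members of a wave pick the same tile.}
Each process performs $\op{O}_k$ before $\op{P}_{k+1}$, and $\op{W}_{k+1}$ before $\op{V}_{k+1}$. By fact~1, every $\op{O}_k$ of $X_i$ precedes every $\op{V}_{k+1}$ of $X_i$. The operations $\op{O}_k$ and $\op{V}_{k+1}$ of any process lie in its section at $k$, so no other wave writes to $x_k$ in the meantime. All members of $X_i$ therefore read the same value in $\op{V}_{k+1}$, and so have the same bit in stage $k$. The bits in a column determine the tile. We write $\tau(i,j)$ for the tile of $X_i$ in column $j$.

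\emph{3. For $i\ge2$, $(\tau(i-1,j),\tau(i,j))\in\Ver$.}
Let $k$ be the stage of column $j$ whose label consists of the colour of $X_{i-1}$ and the tile $s=\tau(i-1,j)$. All members of $X_{i-1}$ write $1$ to $x_k$. Let $p$ be the first member of $X_i$ to perform $\op{O}_k$.

The $\op{I}_k$ of $p$ comes after every $\op{O}_k$ of $X_{i-1}$. In the first two implementations, this is because it lies in the section of $p$ at $k$. In the merged one, it follows the $\op{W}_{k-1}$ of $p$. It therefore follows every $\op{C}_k$ of $X_{i-1}$, since these end the sections at $k-1$, and hence every $\op{W}_k=\op{O}_k$ of $X_{i-1}$.

At that moment, neither $X_i$ nor a later wave has written to $x_k$, and the earlier waves wrote before $X_{i-1}$ did. So $x_k$ holds $1$. Since $p$ does not fail, $(s,\tau(i,j))\in\Ver$.

\emph{4. $\tau(1,j)\in\Tbot$ and $\tau(h,j)\in\Ttop$.}
Let $k$ be a stage of column $j$. The first process to write $c_k$ belongs to $X_1$ and has read $\bot$ in $\op{P}_k$, so its tile is in $\Tbot$. The last process to write $c_{k-1}$ belongs to $X_h$. It cannot read the opposite colour in $\op{E}_k$, so its tile is in $\Ttop$.

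The relation $\Hor$ holds by construction. After dropping finitely many columns, $\tau$ is a strip tiling of height $h\le n$.
\end{proof}

The existence of a strip tiling of a given height is decidable. Consequently, no computable function of the protocol bounds the number of processes needed for an infinite execution. There is no conflict with Theorem~\ref{thm:safety}: the waves only form eventually, and a finite execution cannot certify that they have formed.

\subsection{Executions in which only leaders diverge}\label{sec:bounded}

\begin{theorem}\label{thm:bounded}
It is \PSPACE-complete to decide whether a network has an accepting execution in which no contributor diverges. In particular, $j$-obstruction-freedom is in \PSPACE{} for $j$ in unary.
\end{theorem}

We reduce this question to reachability. There are two infinite behaviours to certify: that of the processes that stay in one round forever, and that of the divergent leaders.

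\paragraph*{Closing a round}
We extend the semantics as follows. Every round $k\ge-v$ is initially \emph{open}, and a new step may \emph{close} it. This step saves a copy of the registers of round $k$. It also replaces the state $q$ of every process in round $k$ by $(q,q,0)$. The first component continues to evolve, the second stays fixed, and the third becomes $1$ when the process takes an accepting transition. An increment requires both rounds involved to be open. A read requires the round of the reader and the round of the register to be both open or both closed.

A closed round is \emph{settled} if its registers equal their saved copies and all its processes are in states of the form $(q,q,1)$. The status and the saved copies are part of the cell, and blank cells are open. Closing is a step of type~(c) with span $\{k\}$. Lemma~\ref{lem:blocks} is proved in the appendix for this extended semantics too, with $Q_0$ enlarged by the triples. The algorithm of Theorem~\ref{thm:safety} then applies unchanged.

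\paragraph*{Convoys}
A \emph{convoy} is a configuration of a nonempty set of leaders, without contributors, in which all cells beyond $\mu+mv+1$ are blank, where $\mu$ is the lowest occupied round. It is \emph{live} if it starts an infinite sequence of steps, passing only through convoys, in which each of its leaders takes infinitely many accepting transitions. Only the cells from $\mu-v$ to $\mu+mv+1$ matter, and only up to translation. So being live is a generalised B\"uchi condition on a succinct graph, and it can be checked in polynomial space.

An abstract configuration of the extended semantics is \emph{good} if, for some $K\ge0$:
\begin{itemize}
\item the rounds up to $K$ are closed and settled;
\item the later rounds are open and contain no contributor;
\item the leaders beyond round $K$, if any, are all beyond round $K+v$ and form a live convoy.
\end{itemize}

\begin{lemma}\label{lem:good}
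A network has an accepting execution in which no contributor diverges if and only if a good configuration is reachable.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The good configurations form a regular target, since an automaton can store the $mv+v+2$ relevant cells of the convoy. The upper bound follows from Lemma~\ref{lem:good}.

For the lower bound, take a leaderless safety instance $(\prot,\qerr)$ with $v=0$ and $d=1$. Run $\prot$ with one leader that may stop only in $\qerr$, and with contributors that may stop anywhere. Make only the idle loops accepting. An accepting execution exists exactly when $\qerr$ can be reached, and no process diverges in it. The last claim follows from Example~\ref{ex:spec}.
\end{proof}

\subsection{Networks that look back only at flags}

Register $\alpha$ of each round is a \emph{flag} if all transitions of the network that write to $\alpha$ write the same value. The first write to a flag \emph{raises} it. A network \emph{looks back only at flags} if every action $\op{read}^{-i}_\alpha(x)$ with $i>0$ reads a flag. The other registers may be used freely within their own round. This class contains all networks with $v=0$ or $|D|\le2$.

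\begin{theorem}\label{thm:flags}
The liveness problem is \PSPACE-complete for networks that look back only at flags, with any number of leaders.
\end{theorem}

In such a network, the rounds can be simulated one after another. Besides the first-write order of the flags, as in~\cite{BMSW22}, we record where each process enters a round relative to this order.

The \emph{input} of round $k$ consists of a list $G$ of distinct flags of rounds $k-v,\dots,k-1$, and of a finite set of processes, each with a state and a \emph{stamp} in $[0,|G|]$. A \emph{local run} is a finite or infinite sequence of steps made in round $k$, interleaved with one \emph{signal} for each element of $G$, in order. It obeys three rules.
\begin{itemize}
\item A process with stamp $j$ starts in its given state. It takes no step before $j$ signals have occurred, and none after an increment.
\item The registers of round $k$ start at $\bot$ and behave as usual.
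\item A flag of an earlier round holds its unique writable value if it has been signalled, and $\bot$ otherwise.
\end{itemize}
The \emph{output} consists of the list $G'$ of the flags of rounds $k+1-v,\dots,k$ that are signalled or raised, in that order, and of the processes that increment, with their new states. The new stamp of a process is the number of elements of $G'$ signalled or raised before its increment.

A \emph{serial execution} is a sequence $\rho_0,\rho_1,\dots$ of local runs in which each output is the next input. The first input has an empty list, and all processes in their initial states with stamp~$0$.

\begin{lemma}\label{lem:serial}
Consider a network that looks back only at flags, and assign a sequence of transitions to each of finitely many processes. This assignment is realised by an execution if and only if it is realised by a serial execution.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:flags}]
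The reduction in the proof of Theorem~\ref{thm:bounded} gives the lower bound. For the upper bound, we describe a clonable system $\mathcal{S}$ that generates the local runs in turn.

A process of $\mathcal{S}$ is either \emph{present} or \emph{departed}, with a state and a stamp, or it is \emph{retired}. The control state holds this information for the leaders. It also holds the registers of the current round with their status and saved copies, the list $G$, the number of signals issued, and the part of $G'$ built so far. Flags are named relative to the current round.

While the round is open, $\mathcal{S}$ issues signals and lets present processes take steps, following the rules above. A process that increments becomes departed. After the last signal the round may be closed, which affects the present processes as in Section~\ref{sec:bounded}. They then continue without increments. Once the round is settled, a step $\op{next}$ retires the present processes and makes the departed ones present. It opens a new round with input list $G'$. A retired process is deemed to take an accepting transition at every $\op{next}$.

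Closing and $\op{next}$ are of type~(c). The steps of contributors are of type~(b), because repeating one at once changes neither the registers nor $G'$, and gives the same stamp. So $\mathcal{S}$ is clonable.

We claim that an accepting serial execution exists if and only if $\mathcal{S}$ has a run with infinitely many $\op{next}$ steps in which every process takes infinitely many accepting transitions. Consider a local run of an accepting serial execution. If all its processes increment, it is finite, and we close the round at its end. Otherwise, consider the part after its last signal, raising and increment. Two moments of this part have the same registers and states, and each remaining process takes an accepting transition between them. We close at the first moment and perform $\op{next}$ at the second. Conversely, repeating each closed phase forever turns a run of $\mathcal{S}$ into an accepting serial execution. The outputs are unchanged, since a closed phase that ends settled contains no increment and raises no flag.

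For a fixed number of contributors, $\mathcal{S}$ is finite. So the required run exists if and only if, for some number of contributors, there is a reachable cycle that restores the control state and the local state of \emph{each individual process}, and that contains a $\op{next}$ and an accepting transition of every process. To detect such a cycle, add a step of type~(c), taken once, that saves the control state and lets each contributor save its own local state. From then on, record in one bit whether $\op{next}$ has occurred, and in one bit per process whether it has taken an accepting transition.

The resulting system is still clonable. It has polynomially many locations, and its control states have polynomial length. Whether the cycle has been completed depends only on the control state and on the set of occupied locations. By Lemma~\ref{lem:abs}, it suffices to explore the abstract configurations, which takes polynomial space. Lemma~\ref{lem:serial} concludes the proof.
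\end{proof}

Theorems~\ref{thm:undec} and~\ref{thm:flags}, with Example~\ref{ex:spec}, give the following classification.

\begin{corollary}
Fix $(v,d,|D|)\neq(1,1,3)$. The termination and liveness problems are in \PSPACE{} if $v=0$ or $|D|\le2$, and are undecidable otherwise.
\end{corollary}

\section{Conclusion}

The two extensions proposed in~\cite{BMSW22} behave differently. Leaders do not raise the complexity of safety, however many there are. Liveness is undecidable even without a leader, unlike in the model without rounds. It returns to \PSPACE{} when only leaders diverge, or when earlier rounds are observed only through flags.

We leave open the case of one register per round with two writable values and visibility range one. Our reduction also uses nondeterministic choices of tiles, and we have not treated protocols that are deterministic once their inputs are fixed. Finally, our notion of fairness is not probabilistic, so our results do not address almost-sure termination under the noisy schedulers of~\cite{Asp02}.

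\appendix
\bigskip
\noindent{\Large\bfseries Technical appendix}

\section{Proofs for Section~\ref{sec:model}}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
Passing to the sets of occupied locations turns an execution into an abstract one. Conversely, let $(c_t,S_t)_{0\le t\le L}$ be an abstract execution. A \emph{thread} is a sequence of locations, one in each $S_t$, that follows the map at every step of type~(c) and otherwise stays in place, except that it may take the move of a step of type~(b).

A move can only remove its source and add its target. So every element of $S_t$ extends forwards and backwards to a thread. Hence each move is taken by some thread, and each element of $S_L$ ends some thread. Choose at most $L+|S_L|\le2L+1$ threads that witness these facts, and let one contributor follow each.

At a step of type~(b), the contributors whose threads take the move do so one after another. The first changes the control state, and the others leave it unchanged. Steps of type~(c) are enabled because all contributors are in $S_t$. At the end, exactly $S_L$ is occupied.
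\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Suppose that there is a cycle. Label each of its edges $e<_ke'$ by $k$, and choose a labelled cycle that minimises the sum of the numbers $k-k_0+1$. It has at least two edges. Consecutive edges have different labels, since otherwise they could be merged. Let $e<_ke'$ be an edge with the largest label. Each of $e$ and $e'$ also lies in some $E_j$ with $j<k$, and hence in $E_{k-1}$. So $e<_{k-1}e'$, which contradicts minimality.

For the second claim, note that $\prec$ is generated by the immediate-predecessor relations of the orders $<_k$, as these have type at most $\omega$. Each element has finitely many such immediate predecessors. If some element had infinitely many $\prec$-predecessors, K\"onig's lemma would give an infinite descending chain. Infinitely many of its elements would lie in one increasing sequence, which is impossible. So every element has finitely many predecessors. Now enumerate the countable set $E$. For each element in turn, output it together with its predecessors, in an order compatible with $\prec$, omitting those already output.
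\end{proof}

\section{Proofs for Section~\ref{sec:safety}}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
We include the closing steps of Section~\ref{sec:bounded}, which can be ignored for Theorem~\ref{thm:safety}.

\smallskip\noindent\textbf{A normal form.}
By Lemma~\ref{lem:abs}, the given abstract configuration comes from a finite execution. Let $S_t$ be the set of locations that contributors occupy both at some time $\le t$ and at some time $\ge t$. The first and last of these sets are the sets actually occupied. A step from $\ell$ to $\ell'$ can only add $\ell'$ and remove $\ell$. Just before and just after round $k$ is closed, $S_t$ agrees in round $k$ with the set actually occupied, since ordinary states occur there only before the closing and triples only after it. So the sets $S_t$ define an abstract execution, in which each location is added at most once and removed at most once.

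Call a step \emph{loud} if it is a closing, an increment of a leader, or a contributor step that changes $S_t$. Call it \emph{quiet} otherwise. The steps made in round $k$ add at most $2|Q_0|$ locations and remove at most $|Q_0|$. So at most $B$ of them are loud, counting the closing of round $k$. Quiet contributor steps other than writes have no effect, and we delete them. Each remaining quiet step has a single cell as its span or is a read by a leader.

\smallskip\noindent\textbf{Grouping the steps.}
In a configuration, link the cells $k-v,\dots,k$ whenever a leader is in round $k$. Call the connected components \emph{clusters}. They partition the cells into intervals of at most $mv+1$ cells.

We scan the abstract execution and keep an ordered buffer of postponed quiet steps. We maintain two invariants. First, the blocks output so far, followed by the buffer, lead to the current configuration. Second, each buffered step of a leader was made in the current round of that leader. By the second invariant, the span of each buffered step lies in one cluster.

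A quiet step is appended to the buffer. For a loud step $e$, let $J$ be the union of the clusters, taken just before $e$, that meet the span of $e$. We remove from the buffer the steps with spans in $J$, and output them, followed by $e$, as one block on $J$. The steps left in the buffer have spans disjoint from $J$. They commute with this block, which preserves the first invariant. If $e$ is an increment of a leader, all buffered steps of that leader are removed, which preserves the second. At the end, we output one block for each cluster that still has buffered steps.

A loud step made in round $k$ gives a block within $[k-v-mv,\,k+1+mv]$, an interval of $w$ cells. A given cell therefore lies in the blocks of loud steps from at most $w$ rounds, and in at most one final block. This gives the bound $Bw+1$.
\end{proof}

\section{Proofs for Section~\ref{sec:liveness}}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
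Suppose that a good configuration is reachable, and take an execution that reaches it, using Lemma~\ref{lem:abs}. Consider the steps that involve the registers or the processes of a given round. Those before its closing are made in open rounds, and those after it are made in closed rounds. We may therefore reorder the execution as follows: first the steps made in open rounds, then the closings, and then the steps made in closed rounds. This preserves the order of the steps concerning each register and each process.

The rounds up to $K$ end settled. So the last part is a cycle of the original network on these rounds, in which each of their processes takes an accepting transition. The live convoy, if there is one, never accesses these rounds. Interleaving its steps with infinitely many repetitions of the cycle gives an accepting execution in which no contributor diverges.

Conversely, take such an execution. Choose $K\ge0$ such that all non-divergent processes stay in rounds $\le K$. If some leader diverges, we first reschedule the execution so that the divergent leaders stay close together.

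At each point of the new schedule, let $\mu$ be the lowest round of a divergent leader, and let $M=\max(K,\mu)$. Let $\theta$ be the least integer $\ge M$ such that no process is in a round of $(\theta,\theta+v]$. Only leaders are beyond $K$, so $\theta\le M+mv$. The \emph{candidates} are the steps not yet performed that are made in rounds $\le\theta$. We perform the earliest candidate in the original order.

Any earlier step not yet performed belongs to a process currently beyond $\theta$, since otherwise the next step of that process would be an earlier candidate. That process is then beyond $\theta+v$, and it only accesses registers beyond $\theta$. So the chosen step commutes with all the steps it overtakes, and the new schedule is valid.

The next step of a divergent leader in round $\mu$ remains a candidate until it is performed. Only finitely many steps precede it, so it is eventually performed. Hence $\mu$ tends to infinity. Every step thus eventually becomes and remains a candidate, and is performed for the same reason. The new execution is therefore accepting. Increments are made in rounds $\le\theta$ and $M$ never decreases, so all cells beyond $M+mv+1$ are blank at all times.

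From some point on, the non-divergent processes no longer increment, and the divergent leaders, if any, are beyond $K+v$. These leaders then form a live convoy at every moment. By the pigeonhole principle, two later moments agree on the registers of rounds $\le K$ and on the states of all non-divergent processes, and each of these processes takes an accepting transition in between. Close the rounds $-v,\dots,K$ at the first moment. The steps up to the second moment remain enabled, and they lead to a good configuration.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:serial}]
Given an execution, let $\rho_k$ consist of its steps made in round $k$ and, as signals, of the raisings of the flags of rounds $k-v,\dots,k-1$. A process takes its steps in round $k$ after its increment from round $k-1$, so it respects its stamp. This gives a serial execution.

Conversely, take a serial execution, and identify each signal with the step that raises the corresponding flag. Form $(E_k,<_k)$ from $\rho_k$ by inserting the increments of $\rho_{k-1}$, if $k\ge1$. An increment with stamp $j$ goes immediately after the $j$-th signal, or at the beginning if $j=0$. Increments with equal stamps keep their order from $\rho_{k-1}$.

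A raising made in round $k$ belongs to $E_k,\dots,E_{k+v}$. An increment made in round $k$ belongs to $E_k$ and $E_{k+1}$, and any other step made in round $k$ belongs only to $E_k$. The set $E_k\cap E_{k+1}$ consists of the increments of $\rho_k$ and the raisings listed in its output. By the definition of stamps, both orders agree on it. So these are local orders.

Each inserted increment precedes the steps of its process in the new round. Hence the steps of each process form a $\prec$-increasing sequence. There are finitely many processes, so Lemma~\ref{lem:glue} lists all steps in one sequence.

In this sequence, each process takes its transitions in the right order. A read of a register of the reader's own round $k$ is preceded by the same writes to that register as in $\rho_k$, in the same order. A read of an earlier flag follows the raising of that flag exactly when it follows its signal in $\rho_k$, and later writes do not change the flag. So all reads are enabled, and the sequence is an execution.
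\end{proof}

\end{document}
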